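\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathsf e}
\newcommand{\bb}{\mathsf b}
\newcommand{\jj}{\mathsf j}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Magnetic standing waves for KGMP equations]
{Magnetic standing waves for Klein-Gordon-Maxwell-Proca equations and minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct standing waves with a nonzero magnetic field for the full Klein-Gordon-Maxwell-Proca system on closed manifolds of any dimension $n\ge3$, without symmetry and for any power. As the coupling constant grows, their vortices concentrate on minimal varieties of codimension two.
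\end{abstract}

\maketitle

Throughout the paper, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\ge3$, and $p>2$, $m_0,m_1>0$, $\omega\in\mathbb R$ are fixed. No upper bound is placed on $p$. Given a coupling constant $q>0$, a standing wave $e^{-i\omega t}\psi(x)$ with electric potential $\omega v(x)$ and magnetic potential $A(x)$ solves the Klein-Gordon-Maxwell-Proca equations if
\begin{equation}\label{kg}
\begin{cases}
D_A^*D_A\psi+m_0^2\psi=|\psi|^{p-2}\psi+\omega^2(1-qv)^2\psi\\
\Delta_gv+(m_1^2+q^2|\psi|^2)v=q|\psi|^2\\
d^*dA+m_1^2A=q\im(\bar\psi D_A\psi).
\end{cases}
\end{equation}
Here $\psi$ is complex valued, $A$ is a real $1$-form, $D_A=d-iqA$, and $\Delta_g=d^*d$. The magnetic field is $dA$. See Hebey and Truong \cite{HT} for the time-dependent system.

\medskip On closed manifolds, \eqref{kg} has mostly been studied in the electrostatic case, where $A=0$ and $\psi>0$. Existence and a priori bounds are due to Druet and Hebey \cite{DH} for $n=3$, to Hebey and Truong \cite{HT} for $n=4$, and to Thizy \cite{Th} for $n\ge5$. Resonant states were built by Hebey and Wei \cite{HW}. Hebey and Thizy \cite{HTh1,HTh2} treated related systems with a magnetic potential, in which the amplitude is positive and the spatial phase is a datum. Magnetic vortex solutions were obtained in $\mathbb R^3$, under cylindrical symmetry, by Benci and Fortunato \cite{BF2,BF3} and by d'Avenia, Mederski and Pomponio \cite{DMP}. To our knowledge, no vortex solution of \eqref{kg} was known without symmetry. We construct such solutions and describe where their vortices lie.

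Let $U$ be a positive solution of
\begin{equation}\label{lim}
\Delta_gU+m_0^2U=U^{p-1}
\end{equation}
which is \emph{nondegenerate}, meaning that $\Delta_g+m_0^2-(p-1)U^{p-2}$ has trivial kernel. The constant $U=m_0^{2/(p-2)}$ qualifies unless $(p-2)m_0^2$ is an eigenvalue of $\Delta_g$. The action of \eqref{kg} is
\begin{equation*}
\begin{split}
S_q={}&\frac12\int_M\left(|D_A\psi|^2+\left(m_0^2-\omega^2(1-qv)^2\right)|\psi|^2-\frac2p|\psi|^p\right)dv_g\\
&+\frac12\int_M\left(|dA|^2+m_1^2|A|^2-\omega^2|\nabla v|^2-\omega^2m_1^2v^2\right)dv_g,
\end{split}
\end{equation*}
and $J(U)=(\frac12-\frac1p)\int_MU^pdv_g$ is the action of $U$ for \eqref{lim}. Our first result is the following.

\begin{thm}[Existence]\label{T1}
Let $U$ be a nondegenerate positive solution of \eqref{lim}. There exist $C_1,C_2>0$ and, for each integer $k\ge1$, a number $q_k$ such that for any $q\ge q_k$ the system \eqref{kg} has a classical solution with $A\not\equiv0$ and
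\begin{equation}\label{levels}
\frac{C_1k^{2/n}}{\log q}\le S_q-J(U)\le\frac{C_2k}{\log q},\qquad \bigl\||\psi|-U\bigr\|_{H^1}^2\le\frac{C_2k}{\log q}.
\end{equation}
If the first Betti number $b_1(M)$ is zero, then $dA\not\equiv0$ and $\psi$ vanishes somewhere.
\end{thm}

The second result locates the vortices and holds whatever $b_1(M)$ is. The lower logarithmic density of a set $\mathcal Q$ is $\liminf_{R\to\infty}(\log R)^{-1}\int_{\mathcal Q\cap[1,R]}dq/q$.

\begin{thm}[Concentration]\label{T2}
Let $U$ be as above, $\tilde g=U^{4/(n-2)}g$, $k\ge1$ and $\eta>0$. There is a set $\mathcal Q$ of lower logarithmic density at least $1-\eta$ and, for each $q\in\mathcal Q$, a solution as in Theorem \ref{T1}, with the following property. Any sequence $q_\alpha\to+\infty$ in $\mathcal Q$ has a subsequence along which
\begin{equation}\label{conv}
(\log q_\alpha)\,U^2\left|D_{A_\alpha}(\psi_\alpha/U)\right|^2dv_g\rightharpoonup2\pi\theta\,\HH^{n-2}_{\tilde g}|_\Sigma
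\end{equation}
as measures, where $(\Sigma,\theta)$ is a nonzero stationary rectifiable $(n-2)$-varifold of $(M,\tilde g)$, $\Sigma$ is compact, and $\theta\ge1$. Moreover,
$$\left(S_{q_\alpha}-J(U)\right)\log q_\alpha\to\pi\int_\Sigma\theta\,d\HH^{n-2}_{\tilde g},$$
every point of $\Sigma$ is the limit of points $x_\alpha$ with $\psi_\alpha(x_\alpha)\to0$, and $dA_\alpha\not\equiv0$ for $\alpha\gg1$.
\end{thm}

By Allard's regularity theorem \cite{Al1}, a dense open subset of $\Sigma$ is a smooth minimal submanifold of $(M,\tilde g)$. Taking $U$ constant, and values of $k$ for which the intervals in \eqref{levels} are disjoint, we get the following.

\begin{cor}
Assume that $(p-2)m_0^2$ is not an eigenvalue of $\Delta_g$, and let $N\ge1$. For all $q$ outside a set of logarithmic density zero, and for all large $q$ if $b_1(M)=0$, the system \eqref{kg} has at least $N$ solutions with $dA\not\equiv0$ and distinct actions.
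\end{cor}

Min-max solutions concentrating in codimension two were obtained by Stern \cite{St} for the Ginzburg-Landau equation, building on Bethuel, Brezis and Orlandi \cite{BBO}, and by Pigati and Stern \cite{PS} for the self-dual abelian Higgs model. See also Badran and del Pino \cite{BdP}, and Canevari, Dipasquale and Orlandi \cite{CDO} for the London limit. Our regime is opposite to the London limit. The magnetic field is confined to thin tubes where $\psi$ is small, and a vortex costs the capacity of its tube. For a straight string, the resulting law in $1/\log q$ is known in physics (Yung \cite{Yu}).

The main difficulty is that the Maxwell energy has the wrong sign in the monotonicity formula, and no self-duality is there to compensate for it. We have no clearing-out lemma either. We use the monotonicity trick of Struwe \cite{Str}, in the spirit of the entropy condition of Rivi\`ere \cite{Ri}, to make the Maxwell energy smaller than the vortex energy by a factor $\log q$. A maximal function argument then restores monotonicity at most points, over the whole range of scales that matters.

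\section{A variational setting for the full system}\label{S1}

We set $\eps=1/q$, $\ell=\log q$, $a=qA$, $w=1-qv$, $u=|\psi|$, $D=d-ia$, $F=da$ and $\jj=\im(\bar\psi D\psi)$. Then \eqref{kg} reads
\begin{equation}\label{sys}
\begin{cases}
D^*D\psi+m_0^2\psi=(u^{p-2}+\omega^2w^2)\psi\\
\eps^2\left(\Delta_gw+m_1^2(w-1)\right)+u^2w=0\\
\eps^2\left(d^*F+m_1^2a\right)=\jj.
\end{cases}
\end{equation}
Unspecified integrals are over $M$. We write $\|\cdot\|_s$ for the $L^s$-norm and $\|\cdot\|$ for the $H^1$-norm, and $|F|^2=\sum_{i<j}F_{ij}^2$. Up to Section \ref{S4}, constants $c,C>0$ are independent of $q$, of $k$, and of the parameter $\tau$ below, unless indicated. We let
$$Y(a)=\int\left(|da|^2+m_1^2|a|^2\right),\qquad\beta=|D\psi|^2-|\nabla u|^2\ge0.$$
Then $|\jj|^2=u^2\beta$, and multiplying $\psi$ by a smooth function $\zeta>0$ turns $\beta$ into $\zeta^2\beta$. We modify the action in three ways.

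\medskip First we truncate the power. Let $R=1+\max U$, and let $G(0)=0$ and $G'(t)=t^{p-1}\chi_0(t)$, where $\chi_0\ge0$ is smooth, compactly supported, and equal to $1$ on $[0,R]$. The functional
$$J(u)=\frac12\int\left(|\nabla u|^2+m_0^2u^2\right)-\int G(|u|)$$
is $C^2$ in $H^1$, with $J'(U)=0$ and $Q=J''(U)$ invertible. In particular,
\begin{equation}\label{nd}
\|h\|\le C\|J'(U+h)\|_{H^{-1}}\quad\text{when $\|h\|$ is small.}
\end{equation}

Next we eliminate $w$, as in Benci and Fortunato \cite{BF1} and Thizy \cite{Th}. For $\psi\in L^2$, let
$$\Psi_q(\psi)=\frac12\eps^2m_1^2\operatorname{Vol}(M)-\frac12\min_{w\in H^1}\int\left(u^2w^2+\eps^2|\nabla w|^2+\eps^2m_1^2(1-w)^2\right).$$
The minimizer $w=w(\psi)$ is unique, takes values in $[0,1]$, and solves the second equation in \eqref{sys} against test functions in $H^1\cap L^\infty$. Comparing with $w=0$,
\begin{equation}\label{psi}
0\le\Psi_q\le C\eps^2,\qquad\|uw\|_2\le C\eps.
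\end{equation}
Being a convex function of $\eps^2$ which satisfies \eqref{psi}, $\Psi_q$ is nonincreasing in $q$. For two functions $\psi,\psi'$, subtracting the equations gives
\begin{equation}\label{ww}
\int\left(\eps^2|\nabla(w-w')|^2+(\eps^2m_1^2+u^2)(w-w')^2\right)=\int(u'^2-u^2)w'(w-w'),
\end{equation}
so $w$ depends continuously on $\psi\in L^2$. By minimality, $2\Psi_q(\psi)-2\Psi_q(\psi')$ lies between $\int w'^2(u'^2-u^2)$ and $\int w^2(u'^2-u^2)$. Hence $\Psi_q$ is $C^1$ in $L^2$, with gradient $-w^2\psi$.

Lastly, $\int|a|^2u^2$ need not be finite in $H^1$ when $n\ge5$, and we smooth the coupling. Let $\mathcal X$ be the space of pairs $(\psi,a)\in H^1\times H^1$ with $d^*a=0$. On such forms, $Y^{1/2}$ is equivalent to the $H^1$-norm. Let $\tau\in(0,1]$ and let $P_\tau$ be the heat semigroup of the Hodge Laplacian. It commutes with $d$ and $d^*$, decreases $Y$, and is bounded on each $L^s$ uniformly in $\tau$. Until we let $\tau\to0$ in Lemma \ref{Ltau}, the quantities $D$, $F$, $\jj$ and $\beta$ are computed with $a_\tau=P_\tau a$ in place of $a$. We define
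$$I_q(\psi,a)=J(u)+\frac12\int\beta+\frac{\eps^2}2Y(a)+\omega^2\Psi_q(\psi).$$
Since $J(u)+\frac12\int\beta=\frac12\int(|D\psi|^2+m_0^2|\psi|^2)-\int G(|\psi|)$, the functional $I_q$ is $C^1$ in $\mathcal X$. It is invariant under the action $\psi\mapsto e^{it}\psi$ of $S^1$. We measure the distance to $U$ by the continuous functions
$$\DD=\|u-U\|^2+\int\beta,\qquad\DD_q=\DD+\eps^2Y(a).$$
The next lemma, a variant of the saddle point reduction of Amann \cite{Am}, turns $U$ into a local minimum.

\begin{lem}\label{Lred}
There exist $\delta,q_0,C_0>0$ such that for $q\ge q_0$ there is an invariant $C^1$-functional $\hat I_q$ on $\mathcal O=\{\DD<\delta\}$ with the following properties.
\begin{itemize}
\item[(i)] $C_0^{-1}\DD_q\le\hat I_q-J(U)\le C_0(\DD_q+\eps^2)$.
\item[(ii)] $\hat I_{q'}-\hat I_q\ge\frac12(q'^{-2}-q^{-2})Y(a)$ if $q_0\le q'\le q$.
\item[(iii)] Critical points of $\hat I_q$ are critical points of $I_q$, with the same value.
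\item[(iv)] The set $\{\hat I_q\le J(U)+\delta/(2C_0)\}$ is closed in $\mathcal X$, and the Palais-Smale condition holds in it.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{Lred}]
Let $E_-$ be spanned by the eigenfunctions of the linearized operator with negative eigenvalues, and let $E_+$ be its $L^2$-orthogonal complement in $H^1$. For some $\kappa>0$ we have $Q\le-2\kappa\|\cdot\|_2^2$ on $E_-$ and $Q\ge\kappa\|\cdot\|^2$ on $E_+$. Let $\delta_0$ be so small that $|\xi|\le U/2$ whenever $\xi\in E_-$ and $\|\xi\|_2\le\delta_0$. For such $\xi$ we set $\psi_\xi=(1+\xi/U)\psi$ and $H(\xi)=I_q(\psi_\xi,a)+\frac\kappa2\|\xi\|_2^2$. With $h=u-U$,
$$H(\xi)=J\Bigl(U+h+\xi+\frac{h\xi}U\Bigr)+\frac\kappa2\|\xi\|_2^2+\frac12\int\Bigl(1+\frac\xi U\Bigr)^2\beta+\frac{\eps^2}2Y+\omega^2\Psi_q(\psi_\xi).$$
The Hessian of the first two terms tends to $Q+\kappa\|\cdot\|_2^2$ as $\delta_0,\delta\to0$, and that of the third is $O(\delta)$. By \eqref{psi} and \eqref{ww},
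$$\|u(w(\psi_\xi)-w(\psi_{\xi'}))\|_2\le C\eps\|\xi-\xi'\|_2,$$
so the gradient of the last term is $C\eps^2$-Lipschitz. Thus $H$ is uniformly concave. Also $|\nabla H(0)|\le C(\DD^{1/2}+\eps^2)$. Fixing $\delta_0$, and then $\delta$ and $1/q_0$, small enough, $H$ has a unique maximum point, which is interior. We let $\hat I_q=\max H$. By uniqueness, $\hat I_q$ is $C^1$ and
\begin{equation}\label{env}
\hat I_q'(\psi,a).(\varphi,b)=I_q'(\psi_\xi,a).(\varphi_\xi,b),
\end{equation}
where $\xi$ is the maximum point.

The upper bound in (i) follows from $\max H\le H(0)+C|\nabla H(0)|^2$. For the lower bound we write $h=h_++h_-$ with $h_\pm\in E_\pm$, and get
$$H(-h_-)\ge J(U)+\frac12Q(h_+)+\frac\kappa2\|h_-\|_2^2-o(\|h\|^2)+\frac18\int\beta+\frac{\eps^2}2Y.$$
Point (ii) holds since $\Psi_q$ is nonincreasing in $q$. At a critical point of $\hat I_q$, \eqref{env} gives $I_q'(\psi_\xi,a)=0$. Then $\nabla H(\xi)=0$ reduces to $\kappa\xi=0$, which proves (iii). The set in (iv) lies in $\{\DD_q\le\delta/2\}$, so it is closed and, $q$ and $\tau$ being fixed, bounded. On bounded sets, $I_q'$ is a compact perturbation of a linear isomorphism. With \eqref{env}, this gives (iv) and ends the proof.
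\end{proof}

We let $\Gamma_k$ be the set of continuous $S^1$-equivariant maps from the unit sphere $S^{2k+1}\subset\mathbb C^{k+1}$ into $\mathcal O$, and
$$c_k^\tau(q)=\inf_{\gamma\in\Gamma_k}\max_{S^{2k+1}}\hat I_q\circ\gamma.$$
Note that $\Gamma_k$ does not depend on $q$. The numbers $q_k$ will be increased finitely many times in the sequel.

\section{Upper bounds for the min-max levels}\label{S2}

We sweep out $M$ by $k$ vortices. As in Stern \cite{St}, they are fibers of a piecewise linear map to the plane.

\begin{prop}\label{Pup}
For $q\ge q_k$, and for $\tau$ small in terms of $q$ and $k$, there holds $c_k^\tau(q)\le J(U)+Ck/\ell$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Pup}]
We triangulate $M$ and choose a map $Z$ from $M$ to the unit disc of $\mathbb C$ which is affine of rank $2$ on each $n$-simplex. Then $Z$ is Lipschitz and $\int h\circ Z\le C\int_{\mathbb C}h$ for all $h\ge0$. Let $r_0=\sqrt\eps$. Let $\chi(r)=\log(r/r_0)/\log(1/r_0)$ on $[r_0,1]$, extended by $0$ and $1$. Let $\sigma$ be smooth, with $\sigma=0$ on $[0,r_0/2]$, $\sigma=1$ on $[r_0,+\infty)$, and $|\sigma'|\le C/r_0$.

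We identify $\mathbb C^{k+1}$ with the polynomials of degree at most $k$. If $P\in S^{2k+1}$ has roots $z_i$, repeated with multiplicity, we set
$$\phi_P=\frac P{|P|}\min_i\chi(|z-z_i|),\qquad\varpi_P=\sum_i\sigma(|z-z_i|)\,d\arg(z-z_i),$$
the minimum being $1$ if there is no root. On the unit disc, these depend continuously on $P$, in $H^1$ and in $C^1$ respectively. Indeed, the contribution to $\varpi_P$ of a root going to infinity tends to zero. Where $\phi_P\ne0$ we have $\varpi_P=d\arg P$, so $|(d-i\varpi_P)\phi_P|=|\nabla|\phi_P||$. Moreover,
$$\int_{\mathbb C}\left(|\nabla|\phi_P||^2+(1-|\phi_P|)^2\right)\le\frac{Ck}\ell,\qquad\|\varpi_P\|_\infty+\|d\varpi_P\|_2\le\frac{Ck}{r_0}.$$
We write $Z^*\varpi_P=a+d\vartheta$ with $d^*a=0$ and $\int\vartheta=0$, and define
$$\gamma(P)=\left(e^{-i\vartheta}U\,\phi_P\circ Z,\;a\right).$$
Since $Z^*\varpi_P$ and $da=Z^*d\varpi_P$ are continuous from $S^{2k+1}$ to $L^\infty$, the map $\gamma$ is continuous into $\mathcal X$. It is equivariant. By gauge invariance, if $\DD$ is computed with $a$ rather than $a_\tau$, then $\DD\le Ck/\ell$. Also $\eps^2Y(a)\le Ck^2\eps$. Since $|\psi|\le U$ and $\|a_\tau-a\|_2\le C\sqrt\tau\|a\|$, we get that $\DD_q\circ\gamma\le Ck/\ell$ for $q\ge q_k$ and $\tau$ small. Lemma \ref{Lred}(i) ends the proof.
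\end{proof}

\section{Lower bounds for the min-max levels}\label{S3}

We follow the ball-packing scheme used for widths by Gromov and Guth \cite{Gu}, see also Gaspar and Guaraco \cite{GG}. What we need to show is that a configuration with little energy in a ball has a well-defined phase there, although it may contain small vortices.

Let $B$ be a geodesic ball of radius $r\le1$ on which normal coordinates are $2$-bi-Lipschitz. We identify $B$ with the Euclidean unit ball, endowed with the uniform probability. For a smooth pair $(\phi,a)$ we set
$$f=|\phi|,\qquad\ee_0=|D\phi|^2+(1-f)^2+\eps^2|F|^2.$$
A triple $(x,y,y')\in B^3$ is called \emph{regular} if $\phi$ does not vanish, and has degree zero, on the closed polygon $xyy'x$.

\begin{lem}\label{Ltri}
There exists $\eta_0=\eta_0(n)>0$ such that, for $q$ large in terms of $r$, the inequality $\int_B\ee_0\,dv_g<\eta_0r^{n-2}/\ell$ implies that regular triples have probability more than $0.99$.
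\end{lem}

\begin{proof}[Proof of Lemma \ref{Ltri}]
After rescaling, the integrals of $|D\phi|^2$, $(1-f)^2$ and $|F|^2$ over the unit ball are at most $C\eta_0/\ell$, $Cr^{-2}/\ell$ and $C\eps^{-2}$. Let $\mathcal T$ be the standard triangle, and let $\iota:\mathcal T\to B$ be the affine map with vertices $x,y,y'$. Any convex combination of three independent uniform points has density at most $3^n$. Hence, for $h\ge0$, the expectations of $\int_{\mathcal T}h\circ\iota$ and $\int_{\partial\mathcal T}h\circ\iota$ are at most $C\int_Bh$. So, with probability more than $0.99$, the pair pulled back by $\iota$ satisfies
$$\int_{\mathcal T}|D\phi|^2\le\frac{C\eta_0}\ell,\quad\int_{\mathcal T}|F|^2\le\frac C{\eps^2},\quad\int_{\partial\mathcal T}\left(|\nabla f|^2+(1-f)^2\right)\le\frac C{r^2\ell},$$
where $C=C(n)$. For $q$ large, the last bound gives $f>3/4$ on $\partial\mathcal T$. Trudinger's inequality, applied to $(3/4-f)^+\in H^1_0(\mathcal T)$, then shows that $\{f\le1/2\}$ has area at most $C\exp(-c\ell/\eta_0)$. This is at most $C\eps^4$ for $\eta_0$ small.

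Let $\chi$ be smooth, with $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/2,+\infty)$. Writing locally $\phi=fe^{i\vartheta}$, the form $(1-\chi(f))(d\vartheta-a)+a$ is smooth on $\mathcal T$ and equals $d\vartheta$ along $\partial\mathcal T$. By Stokes' formula,
$$2\pi|\deg(\phi,\partial\mathcal T)|=\left|\int_{\mathcal T}\left(\chi(f)F-\chi'(f)\,df\wedge(d\vartheta-a)\right)\right|\le C\eps+\frac C\ell.$$
The degree is thus zero for $q$ large. This proves Lemma \ref{Ltri}.
\end{proof}

\begin{lem}\label{Lphase}
Let $W\subset S^{2k+1}$ be open and invariant, and let $z\mapsto\phi_z$ be a continuous equivariant map from $W$ to $C^0(\bar B,\mathbb C)$. Assume that for each $z$, regular triples have probability more than $0.99$. Then there is a continuous equivariant map $W\to S^1$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Lphase}]
For $x\in B$, let $W_x$ be the set of $z\in W$ for which $(x,y,y')$ is regular with probability more than $0.99$ in $(y,y')$. Regularity is an open condition, so $W_x$ is open by Fatou's lemma. The $W_x$'s are invariant, and they cover $W$ by Fubini's theorem. On $W_x$ we set $\sigma_x(z)=\phi_z(x)/|\phi_z(x)|$.

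Let $z\in W_x\cap W_{x'}$. When $\phi_z$ does not vanish on the broken line $xyx'$, we let $\Theta(z,y)\in\mathbb R$ be the variation of its argument along that line. If $(x,y,y')$ and $(x',y,y')$ are both regular, then $\Theta(z,y)=\Theta(z,y')$. Hence there is a unique number $\Theta_{xx'}(z)$ equal to $\Theta(z,y)$ with probability more than $0.98$ in $y$.

The function $\Theta_{xx'}$ is invariant, and it is continuous. To see this, fix $z$ and a compact set of $y$'s, of probability more than $1/2$, on which $\Theta(z,\cdot)=\Theta_{xx'}(z)$. As $z'\to z$, $\Theta(z',\cdot)$ converges uniformly on this set, and it takes the value $\Theta_{xx'}(z')$ at some point of it. Choosing a common $y$, we also get
$$\sigma_{x'}=\sigma_x\exp(i\Theta_{xx'}),\qquad\Theta_{xx'}+\Theta_{x'x''}=\Theta_{xx''}.$$
Let $(\lambda_j)$ be a locally finite invariant partition of unity on $W$, with $\lambda_j$ supported in some $W_{x_j}$. By these identities, the maps $\sigma_x\exp(i\sum_j\lambda_j\Theta_{xx_j})$ agree on overlaps. They define the required map.
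\end{proof}

\begin{prop}\label{Plow}
For $q\ge q_k$ and any $\tau$, there holds $c_k^\tau(q)\ge J(U)+ck^{2/n}/\ell$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Plow}]
We choose $k$ disjoint balls $B_i$ as above, of radius $r=ck^{-1/n}$. Let $\gamma=(\psi,a)\in\Gamma_k$. The pair $(\psi/U,a_\tau)$ satisfies $\int\ee_0\le C\DD_q$. By Lemma \ref{Lred}(i), it suffices to show that $\int\ee_0\ge k\eta_0r^{n-2}/\ell$ at some point of $S^{2k+1}$.

Suppose not. The strict reverse inequality persists when $\psi/U$ is regularized by the heat flow for a short time. The invariant open sets $W_i=\{\int_{B_i}\ee_0<\eta_0r^{n-2}/\ell\}$ then cover $S^{2k+1}$. By Lemmas \ref{Ltri} and \ref{Lphase}, each of them has an equivariant map to $S^1$. With an invariant partition of unity we get an odd map $S^{2k+1}\to\mathbb C^k\setminus\{0\}$, which contradicts the Borsuk-Ulam theorem.
\end{proof}

\section{Existence of min-max solutions}\label{S4}

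For $q\ge q_k$ and $\tau$ small, $c_k^\tau(q)<J(U)+\delta/(2C_0)$. By Lemma \ref{Lred}(iv), the equivariant deformation lemma (see Willem \cite{Wi}) applies, and $c_k^\tau(q)$ is a critical value of $\hat I_q$. We now remove the truncation and the smoothing.

\begin{lem}\label{Ltau}
Let $q\ge q_k$. For a sequence $\tau\to0$, take critical points of $\hat I_q$ at level $c_k^\tau(q)$. A subsequence converges in $C^1$ to a pair $(\psi,a)$ such that $u<R$ and $(\psi,w(\psi),a)$ is a classical solution of \eqref{sys}. It satisfies \eqref{levels} and $\DD_q\le Ck/\ell$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Ltau}]
By Lemma \ref{Lred} and Proposition \ref{Pup}, the critical points satisfy $\DD_q\le Ck/\ell$ and
$$D^*D\psi+m_0^2\psi=V\psi,\qquad V=\frac{G'(u)}u+\omega^2w^2\in[0,C].$$
This equation implies $d^*\jj=0$. Criticality with respect to coclosed forms therefore gives $\eps^2(d^*da+m_1^2a)=P_\tau\jj$. By Kato's inequality, $\Delta_gu+m_0^2u\le Vu$. Hence $u\le C$ by Moser iteration, and
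\begin{equation}\label{tU}
u\le\tilde U,\quad\text{where }\ \Delta_g\tilde U+m_0^2\tilde U=Vu.
\end{equation}
By \eqref{psi}, $\|Vu-U^{p-1}\|_2\le C\|u-U\|_2+C\eps$. As $Vu$ is bounded, it follows that
\begin{equation}\label{tU2}
\|\tilde U-U\|^2\le Ck/\ell,\qquad\tilde U\to U\ \text{ in }C^1\ \text{ as }q\to+\infty,
\end{equation}
uniformly in $\tau$. In particular $u<R$ for $q\ge q_k$, and the truncation is inactive.

Now $q$ is fixed. Since $d^*a_\tau=0$, we have $|\Delta_g\psi|\le2|a_\tau||\nabla\psi|+C|a_\tau|^2+C$. For $1<s<\infty$, we combine the $W^{2,s}$-estimate with the inequality $\|\nabla\psi\|_{2s}^2\le C_s\|\psi\|_\infty\|\psi\|_{W^{2,s}}$ to get
$$\|\nabla\psi\|_{2s}\le C_s(1+\|a\|_{2s}).$$
The equation for $a$ then gives $\|a\|_{W^{2,2s}}\le C_{s,q}(1+\|a\|_{2s})$. Since $\|a\|_2$ is bounded, interpolation shows that $a$ is bounded in every $W^{2,s}$ as $\tau\to0$. So are $\psi$ and $w$. A subsequence converges in $C^1$, and the limit solves \eqref{sys}. By Schauder theory, $\psi,w\in C^2$ and $a\in C^3$. For this solution $S_q=I_q+O(\eps^2)$, and \eqref{levels} follows from Propositions \ref{Pup} and \ref{Plow}.
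\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We take the solution given by Lemma \ref{Ltau}. We first note that, for $q\ge q_k$,
\begin{equation}\label{flat}
da\equiv0\quad\Longrightarrow\quad u\ge U/2.
\end{equation}
Indeed, on small balls we then have $a=d\vartheta$ and $|\Delta_g(e^{-i\vartheta}\psi)|\le C$. So $u$ is Lipschitz uniformly in $q$, and it is close to $U$ in $L^2$.

Assume that $a\equiv0$. Then $u>0$ by \eqref{flat}, and $\jj=0$ by \eqref{sys}. Hence $\beta=0$ and $J'(u)=\omega^2w^2u$. By \eqref{nd} and \eqref{psi}, we get $\|u-U\|\le C\eps$ and $S_q-J(U)=O(\eps^2)$. This contradicts \eqref{levels}, so $A\not\equiv0$.

Let now $b_1(M)=0$. If $\psi$ had no zero, we could write $\psi=ue^{i\vartheta}$ with $\vartheta:M\to\mathbb R$. Testing the third equation in \eqref{sys} against $d\vartheta-a$ would give $\int\beta=-\eps^2Y(a)$, and thus $a\equiv0$. Hence $\psi$ vanishes somewhere, and $dA\not\equiv0$ by \eqref{flat}. Theorem \ref{T1} is proved.
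\end{proof}

For most values of $q$, we can gain a factor $\ell$ on the Maxwell energy.

\begin{prop}\label{Pent}
Given $k$ and $\eta>0$, there exist $K>0$ and a set $\mathcal Q$ of lower logarithmic density at least $1-\eta$ such that, for $q\in\mathcal Q$, the solution in Lemma \ref{Ltau} can be chosen with
\begin{equation}\label{ent}
\eps^2Y(a)\le K/\ell^2.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{Pent}]
By Lemma \ref{Lred}(ii), $c_\tau(\ell)=c_k^\tau(\exp\ell)$ is nonincreasing in $\ell$. We claim that if $c_\tau$ is differentiable at $\ell$, then $\hat I_q$ has a critical point at level $c_\tau(\ell)$ with $\eps^2Y\le|c_\tau'(\ell)|$.

For $\sigma>0$ small, let $q'=q\exp(-\sigma)$, and choose $\gamma_\sigma\in\Gamma_k$ with $\hat I_{q'}\circ\gamma_\sigma\le c_\tau(\ell-\sigma)+\sigma^2$. Then $\hat I_q\circ\gamma_\sigma\le c_\tau(\ell)+O(\sigma)$. At the points of $\gamma_\sigma$ where $\hat I_q\ge c_\tau(\ell)-\sigma^2$, Lemma \ref{Lred}(ii) gives
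$$\sigma\eps^2Y\le c_\tau(\ell-\sigma)-c_\tau(\ell)+2\sigma^2=\sigma\left(|c_\tau'(\ell)|+o(1)\right).$$
If the claim fails, the Palais-Smale condition and the deformation lemma provide $\delta_1>0$ and an equivariant deformation of $\mathcal O$ which does not increase $\hat I_q$, and which sends
$$\left\{\hat I_q\le c_\tau(\ell)+\delta_1,\ \eps^2Y\le|c_\tau'(\ell)|+\delta_1\right\}$$
into $\{\hat I_q\le c_\tau(\ell)-\delta_1\}$. For $\sigma$ small, it takes $\gamma_\sigma$ strictly below the level $c_\tau(\ell)$, which is absurd. The claim follows.

We fix a sequence $\tau_j\to0$ and let $\mathfrak m(\ell)=\liminf_j|c_{\tau_j}'(\ell)|$, which is defined almost everywhere. By Fatou's lemma and Propositions \ref{Pup} and \ref{Plow}, $\int_{\ell_0}^\infty\mathfrak m\le Ck/\ell_0$ for $\ell_0>\log q_k$. Thus the set where $\mathfrak m(\ell)\ge K/\ell^2$ meets $[\ell_0,2\ell_0]$ in measure at most $Ck\ell_0/K$. For $K$ large, the set $\mathcal Q=\{q:\mathfrak m(\ell)<K/\ell^2\}$ has the required density. For $q\in\mathcal Q$, we apply the claim along a subsequence of $(\tau_j)$ realizing $\mathfrak m(\ell)$, and conclude with Lemma \ref{Ltau}.
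\end{proof}

\section{Concentration theory - A priori estimates}\label{S5}

From now on, $q=q_\alpha\to+\infty$ in $\mathcal Q$, and $(\psi,w,a)$ is the solution given by Proposition \ref{Pent}. We often omit the index $\alpha$, and constants may depend on $k$ and $K$. With $\tilde U$ as in \eqref{tU}, we set
$$\phi=\psi/\tilde U,\quad f=|\phi|\le1,\quad\rho=\tilde U^2,\quad\ee=\rho|D\phi|^2,\quad\bb=\eps^2|F|^2.$$
Then $\ee=\rho|\nabla f|^2+\beta$, and $\rho\to U^2$ in $C^1$ by \eqref{tU2}. By \eqref{sys} and \eqref{tU},
\begin{equation}\label{eqphi}
D^*(\rho D\phi)=\rho V(1-f)\phi,\qquad\eps^2(d^*F+m_1^2a)=\jj=\rho\im(\bar\phi D\phi),
\end{equation}
where $V=u^{p-2}+\omega^2w^2$. The electric field now only enters through the bounded function $V$.

\begin{lem}\label{Lint}
There holds $\int\ee\le C/\ell$, $\|1-f\|_2^2+\|\tilde U-U\|^2=o(1/\ell)$, and
$$S_q-J(U)=\frac12\int\ee+o(1/\ell).$$
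\end{lem}

\begin{proof}[Proof of Lemma \ref{Lint}]
Since $1-f=(\tilde U-u)/\tilde U$, the bound on $\DD_q$ and \eqref{tU2} give $\|1-f\|^2+\int\ee\le C/\ell$. Testing \eqref{eqphi} against $\phi$, we get
$$\int\ee=\int\rho V(1-f)f^2\ge c\int(1-f)f^p.$$
The set $\{f<1/2\}$ has volume at most $C/\ell$, so $\|1-f\|_1\le C/\ell$. Interpolating between $L^1$ and $L^{2n/(n-2)}$ gives $\|1-f\|_2^2=o(1/\ell)$. Next,
$$\|J'(\tilde U)\|_2=\|G'(u)-G'(\tilde U)+\omega^2w^2u\|_2\le C\|1-f\|_2+C\eps,$$
and \eqref{nd} gives $\|\tilde U-U\|^2=o(1/\ell)$. Since $u-U=(\tilde U-U)-\tilde U(1-f)$, it follows that
$$J(u)-J(U)=\frac12Q(u-U)+o(1/\ell)=\frac12\int\rho|\nabla f|^2+o(1/\ell).$$
We conclude with \eqref{psi} and \eqref{ent}.
\end{proof}

Up to a subsequence, the measures $\mu_\alpha=\ell\,\ee\,dv_g$ converge weakly to a measure $\mu$. By \eqref{levels} and Lemma \ref{Lint}, $\mu\ne0$, and $\mu$ is also the limit of the left hand side of \eqref{conv}. The next lemma uses a classical combination of Jaffe and Taubes \cite{JT}.

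\begin{lem}\label{Lpt}
There holds $|F|\le C\eps^{-2}$ and $|D\phi|\le C\eps^{-1}$ in $M$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Lpt}]
We have
\begin{equation}\label{dj}
d\jj=2\re D\psi\wedge\im D\psi-u^2F,\qquad|2\re D\psi\wedge\im D\psi|\le|D\psi|^2.
\end{equation}
We apply $d$ to the third equation in \eqref{sys}. The Weitzenb\"ock formula and Kato's inequality give $\Delta_g(\eps^2|F|)\le|D\psi|^2+C\eps^2|F|$ weakly. Also $\frac12\Delta_gu^2\le-|D\psi|^2+Cu^2$. Thus $h=\eps^2|F|+\frac12u^2$ satisfies $\Delta_gh\le Ch$. Being bounded in $L^2$, it is bounded in $L^\infty$.

On any ball of radius $\eps$, we use the local Coulomb gauge $a'=a-d\vartheta$, where $d^*a'=0$ and $a'$ has no normal component on the boundary. Then $|a'|\le C\eps\|F\|_\infty\le C/\eps$. The bounded function $\psi'=e^{-i\vartheta}\psi$ satisfies $|\Delta_g\psi'|\le C\eps^{-1}|\nabla\psi'|+C\eps^{-2}$, so $|\nabla\psi'|\le C/\eps$ at the center. This proves Lemma \ref{Lpt}.
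\end{proof}

We show now that the energy is evenly distributed among the levels of $f$.

\begin{lem}\label{Leq}
For any $\varphi\in C^0([0,1])$, there holds $\varphi(f)\mu_\alpha\rightharpoonup\bigl(\int_0^1\varphi\bigr)\mu$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Leq}]
By Lemma \ref{Lpt}, $|D\psi|^2\le C+C\eps^{-1}|D\phi|$. We test the third equation in \eqref{sys} against $\jj$. With \eqref{dj} and \eqref{ent},
$$\int u^2\beta\le C\eps^2\|F\|_1+C\eps\|F\|_2\|D\phi\|_2+C\eps^2\|a\|_2\|\jj\|_2\le C\ell^{-3/2}.$$
Hence $\int f\beta=o(1/\ell)$ by the Cauchy-Schwarz inequality. Given an integer $l\ge1$ and $\zeta\in C^1(M)$, we test the first equation in \eqref{eqphi} against $\zeta(1-f^l)\phi$. This gives
$$\int\zeta\left(1-(l+1)f^l\right)\ee=-l\int\zeta f^l\beta+O\left(\int(1-f)|\nabla f|+\int(1-f)^2\right),$$
which is $o(1/\ell)$ by Lemma \ref{Lint}. The lemma thus holds for monomials, and it follows for all $\varphi$ by density.
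\end{proof}

\section{Concentration theory - Rectifiability}\label{S6}

We let
$$T_{ij}=\ee\,g_{ij}-2\rho\re(\overline{D_i\phi}D_j\phi),\qquad T^F_{ij}=\bb\,g_{ij}-2\eps^2F_{ik}F_j{}^k.$$
Their traces are $(n-2)\ee$ and $(n-4)\bb$. Using \eqref{eqphi}, $[D_i,D_j]=-iF_{ij}$ and $dF=0$, we compute
\begin{align*}
\nabla^iT_{ij}&=\ee\,\partial_j\log\rho-2F_{jk}\jj^k+2\rho V(1-f)f\,\partial_jf,\\
\nabla^iT^F_{ij}&=2F_{jk}\jj^k-2\eps^2m_1^2F_{jk}a^k.
\end{align*}
By Lemma \ref{Lint} and \eqref{ent}, it follows that
\begin{equation}\label{se}
\dv(T+T^F)=\ee\,d\log\rho+\mathcal R,\qquad\int|\mathcal R|=o(1/\ell),\qquad\int\bb\le K/\ell^2.
\end{equation}
For $x\in M$, let $\mathcal M(r)=\ell\int_{B_x(r)}(\ee+\bb)$. We contract \eqref{se} with $\frac12\nabla d_g(x,\cdot)^2$ and integrate over $B_x(r)$. Since $T+T^F\le(\ee+\bb)g$, we get, for $r$ less than some $r_0\le1$ depending only on $M$,
\begin{equation}\label{mono}
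r\mathcal M'(r)\ge(n-2-Cr)\mathcal M(r)-2\ell\int_{B_x(r)}\bb-Cr\ell\int_{B_x(r)}|\mathcal R|.
\end{equation}
Letting $\alpha\to+\infty$, we see that $\exp(Cr)\,r^{2-n}\mu(B_x(r))$ is nondecreasing. So the $(n-2)$-density of $\mu$ exists and is finite at every point. The key step is to show that it is positive.

\begin{prop}\label{Ppos}
For $\mu$-almost every $x$, there holds $\lim_{r\to0}r^{2-n}\mu(B_x(r))>0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Ppos}]
By \eqref{se}, the measures $\lambda_\alpha=(\ell^2\bb+\ell|\mathcal R|)dv_g$ have bounded mass. Given $\Lambda\ge1$, let $\Omega_\alpha$ be the set of points $x$ such that
$$f(x)\le1-\Lambda^{-1}\quad\text{and}\quad\lambda_\alpha(B_x(r))\le\Lambda\mu_\alpha(B_x(r))\ \text{ for all }r\le r_0.$$
By Lemma \ref{Leq} and the Besicovitch covering theorem, which holds for $r_0$ small,
\begin{equation}\label{good}
\mu_\alpha(M\setminus\Omega_\alpha)\le C/\Lambda+o(1).
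\end{equation}
Let $x\in\Omega_\alpha$. Then \eqref{mono} gives $r\mathcal M'\ge(n-2-2\Lambda/\ell-C\Lambda r)\mathcal M$. For $\eps^2\le s\le r\le r_0$ we have $(r/s)^{2\Lambda/\ell}\le\exp(4\Lambda)$. Integrating, and using that $\mathcal M(r)\le(1+\Lambda/\ell)\mu_\alpha(B_x(r))$, we get
\begin{equation}\label{mono2}
s^{2-n}\mu_\alpha(B_x(s))\le C_\Lambda r^{2-n}\mu_\alpha(B_x(r)).
\end{equation}

By \eqref{eqphi}, the function $h=1-f^2$ satisfies $-\dv(\rho\nabla h)\le2\ee$. The operators $-\dv(\rho\nabla\cdot)+1$ are uniformly elliptic, so their Green's functions are positive and at most $Cd_g^{2-n}$. Since $\|h\|_n\to0$,
$$\frac1\Lambda\le h(x)\le C\int d_g(x,\cdot)^{2-n}\ee+o(1).$$
We fix $r\le r_0$. The complement of $B_x(r)$ contributes $O(r^{2-n}/\ell)$ to the integral. By Lemma \ref{Lpt}, $B_x(\eps^2)$ contributes $O(\eps^2)$. By \eqref{mono2}, the remaining annulus contributes at most
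$$\frac1\ell\left(r^{2-n}\mu_\alpha(B_x(r))+(n-2)\int_{\eps^2}^rs^{1-n}\mu_\alpha(B_x(s))\,ds\right)\le C_\Lambda r^{2-n}\mu_\alpha(B_x(r)).$$
Therefore $\mu_\alpha(B_x(r))\ge c_\Lambda r^{n-2}$ for all $x\in\Omega_\alpha$ and $\alpha\gg1$, where $c_\Lambda>0$ does not depend on $r$.

Along a subsequence, the closures of the $\Omega_\alpha$'s converge in the Hausdorff sense to a compact set $\Omega$. The density of $\mu$ is positive at every point of $\Omega$, and $\mu(M\setminus\Omega)\le C/\Lambda$ by \eqref{good}. Letting $\Lambda\to+\infty$ ends the proof.
\end{proof}

We identify the limit as in Ambrosio and Soner \cite{AS}. By a theorem of Preiss \cite{Pr}, a Radon measure in Euclidean space whose $m$-density exists and is positive and finite almost everywhere is $m$-rectifiable. Embedding $M$ isometrically, we can thus write
$$\mu=2\pi\theta U^2\,\HH^{n-2}_g|_\Sigma=2\pi\theta\,\HH^{n-2}_{\tilde g}|_\Sigma,$$
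where $\Sigma$ is $(n-2)$-rectifiable and $\theta>0$. Up to a subsequence, $\ell T\,dv_g\rightharpoonup\mathsf P\mu$, where $\mathsf P$ is symmetric, $-g\le\mathsf P\le g$, and $\operatorname{tr}\mathsf P=n-2$. By \eqref{se}, for any vector field $X$,
\begin{equation}\label{stat}
\int\left(\langle\mathsf P,\nabla X\rangle+X(\log U^2)\right)d\mu=0.
\end{equation}
Let $x_0$ be a Lebesgue point of $\mathsf P$ at which $\mu$ has a tangent plane $\Pi$. Blowing up \eqref{stat} gives $\int_\Pi\langle\mathsf P(x_0),\nabla X\rangle=0$ for all compactly supported $X$. Taking $X(x)=\zeta(x)\langle x,\nu\rangle\xi$ with $\nu\perp\Pi$, we get $\mathsf P(x_0)\nu=0$. As $\mathsf P\le g$ and $\operatorname{tr}\mathsf P=n-2$, $\mathsf P(x_0)$ is the orthogonal projection onto $\Pi$. The left hand side of \eqref{stat} is then the first variation of $2\pi\int_\Sigma\theta U^2d\HH_g^{n-2}$. In other words, $(\Sigma,\theta)$ is stationary in $(M,\tilde g)$.

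\section{Concentration theory - The density bound}\label{S7}

We need the strong constancy lemma of Allard \cite[1.(4)]{Al2}, see also \cite{DDG}, which we use in the following form. Let $E_\alpha\ge0$ be bounded in $L^1(B_0(2))$, where $B_0(2)\subset\mathbb R^m$. Assume that $\partial_jE_\alpha=\dv X_{\alpha,j}+h_{\alpha,j}$ for all $j$, with $X_{\alpha,j}\to0$ and $h_{\alpha,j}\to0$ in $L^1(B_0(2))$. Then a subsequence of $(E_\alpha)_\alpha$ converges to a constant in $L^1(B_0(1))$.

\begin{prop}\label{Pden}
There holds $\theta\ge1$ $\mu$-almost everywhere.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Pden}]
Let $x_0$ and $\Pi$ be as above, and $\Theta=2\pi\theta(x_0)U(x_0)^2$. We fix $t\in(0,1/2)$ and a continuous function $\varphi\not\equiv0$, with $0\le\varphi\le1$, supported in $[0,t)$. We use normal coordinates $(y,z)\in\Pi\times\Pi^\perp$ at $x_0$, dilated by a factor $1/r_\alpha$. We denote by $\hat\ee$ and $\hat T$ the quantities $\ell\ee$ and $\ell T$ computed for the dilated metric, which tends to the Euclidean one.

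If $r_\alpha\to0$ slowly enough, a diagonal argument based on Lemmas \ref{Lint} and \ref{Leq} and on \eqref{se} gives the following, locally in $\mathbb R^n$:
\begin{itemize}
\item[(a)] $\hat\ee$, $\varphi(f)\hat\ee$ and $\hat T$ converge weakly to $\Theta\HH^{n-2}|_\Pi$ multiplied by $1$, $\int_0^1\varphi$ and $\mathsf P(x_0)$ respectively;
\item[(b)] $f\to1$ in $L^1$, and $\dv\hat T$ is the sum of a term tending to $0$ in $L^1$ and of the divergence of such a term.
\end{itemize}
Taking the trace of $\hat T$ over $\Pi$ in (a), we see that $\ell\rho|D_y\phi|^2\to0$ in $L^1_{loc}$. By the Cauchy-Schwarz inequality, $\hat T\partial_{y_j}-\hat\ee\,\partial_{y_j}\to0$ in $L^1_{loc}$. Let $\chi(z)\ge0$ be a cut-off function equal to $1$ for $|z|\le1$, and let
$$E_\alpha(y)=\int\chi(z)\,\hat\ee(y,z)\,dz.$$
Testing (b) against the fields $\zeta(y)\chi(z)\partial_{y_j}$ shows that Allard's lemma applies. Thus $E_\alpha\to\Theta$ in $L^1(\{|y|<1\})$.

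Let $\mathcal Y_\alpha$ be the set of $y$, $|y|<1$, such that $f(y,z)<t$ for some $|z|\le1/2$. By (a), $\liminf\int_{\mathcal Y_\alpha}E_\alpha>0$. Since $E_\alpha$ converges in $L^1$, the measure of $\mathcal Y_\alpha$ stays away from zero. We can therefore pick $y_\alpha\in\mathcal Y_\alpha$ such that
$$E_\alpha(y_\alpha)\to\Theta\quad\text{and}\quad\int_{|z|\le1}(1-f(y_\alpha,z))\,dz\to0.$$
Let $z_\alpha$ be such that $|z_\alpha|\le1/2$ and $f(y_\alpha,z_\alpha)<t$. By Lemma \ref{Lpt}, $f(y_\alpha,\cdot)\le2t$ on the disc of center $z_\alpha$ and radius $ct\eps$. On some concentric circle of radius between $1/4$ and $1/2$, the mean of $f(y_\alpha,\cdot)$ tends to $1$. The Cauchy-Schwarz inequality along rays gives
$$\int_{|z|\le1}|\nabla_zf(y_\alpha,z)|^2dz\ge\frac{2\pi(1-2t-o(1))^2}{\log(1/(ct\eps))}.$$
Multiplying by $\ell$, we get $\Theta\ge2\pi U(x_0)^2(1-2t)^2$. Since $t$ is arbitrary, Proposition \ref{Pden} is proved.
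\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We take $\mathcal Q$ and the solutions from Proposition \ref{Pent}. Section \ref{S6} and Proposition \ref{Pden} give \eqref{conv}, with $(\Sigma,\theta)$ nonzero and stationary, and $\theta\ge1$. By monotonicity, the density of $\mu$ is upper semicontinuous, hence bounded away from zero on the support of $\mu$. We may thus take this compact set for $\Sigma$. The limit of the action follows from Lemma \ref{Lint}. By Lemma \ref{Leq}, for any $t>0$, any ball centered on $\Sigma$ meets $\{f<t\}$ for $\alpha\gg1$. This provides the points $x_\alpha$. By \eqref{flat}, it also shows that $dA_\alpha\not\equiv0$ for $\alpha\gg1$. This ends the proof of Theorem \ref{T2}.
\end{proof}

\section{A remark on the case $b_1(M)>0$ and on integrality}\label{S8}

When $b_1(M)>0$, the bounds \eqref{levels} do not by themselves force vortices. On a flat torus, \eqref{kg} has solutions $\psi=c\,e^{i\xi\cdot x}$ with $A$ and $v$ constant. For $|\xi|$ of order $q/\sqrt{\log q}$, their action exceeds that of the constant solution of \eqref{lim} by a quantity of order $1/\log q$. The estimate \eqref{ent} rules them out.

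We do not know whether the exceptional set of couplings in Theorem \ref{T2} can be removed. When $b_1(M)>0$, we have shown that $\min|\psi_\alpha|\to0$, but not that $\psi_\alpha$ vanishes. Finally, we have not proved that $\theta$ is an integer, nor that the upper bound in \eqref{levels} can be lowered to the order $k^{2/n}$.

\end{document}
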